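# Parameter Limits for Neutrino Decoherence from Solar Data and a Reservoir with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the parameter $\gamma$ that damps the $\nu_1$–$\nu_2$ oscillation in KamLAND and JUNO. Solar neutrinos are usually left out of such analyses, because a dissipator diagonal in the matter basis does not act on them. For a weakly coupled reservoir that is independent of the matter density and has a non-increasing power spectrum, we prove that exponential damping at reactor baselines forces transitions between matter eigenstates in the Sun. No bound on the reservoir memory is needed. We then derive a three-family lower bound on the solar survival probability and compare it with Super-Kamiokande, SNO and JUNO results. For $\gamma=\gamma_0(E/\mathrm{GeV})^n$, the 95% C.L. limits on $\gamma_0$ are $3.1\times10^{-27}$ GeV for $n=-1$, $3.1\times10^{-25}$ GeV for $n=0$ and $3.1\times10^{-23}$ GeV for $n=1$. They allow the other two damping rates to be about a hundred times larger. They are more than three orders of magnitude below the original KamLAND limits, and about a factor of two below the best solar limits, which assumed two families and no memory.

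## I. Introduction

A neutrino coupled to an unobserved environment gradually loses the coherence between its mass components. In the Lindblad description, the interference term driven by $\Delta m^2_{21}$ acquires a factor $e^{-\gamma L}$ after a distance $L$. The rate is usually parameterized as

$$\gamma=\gamma_0\,(E/E_0)^n,\qquad E_0=1\ \mathrm{GeV}.\tag{1}$$

Balieiro Gomes, Guzzo, de Holanda and Oliveira [1] fitted this form to KamLAND data and found $\gamma_0<6.8\times10^{-22}$ GeV for $n=0$. The analysis was updated in Ref. [2]. The best reactor limit is now $2.87\times10^{-22}$ GeV at 90% C.L., from 207 days of JUNO data [3].

Fogli *et al.* [4] had earlier obtained $6.7\times10^{-25}$ GeV with solar neutrinos. They used two families and a Lindblad operator fixed in the vacuum mass basis. References [1, 5] regard that limit as model dependent, since it disappears if the dissipator follows the matter eigenstates. References [2, 3] likewise treat solar neutrinos as insensitive to $\gamma$. The choice of basis has been debated [6], and recent work keeps the two options as separate classes of models, with limits almost three orders of magnitude apart [7].

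In this work we start from the coupling to the reservoir and compute both the reactor damping and the solar transition rates from it. This gives an inequality between the two, so no basis has to be chosen for the dissipator. We use the inequality to obtain new limits on $\gamma_0$.

Section II contains the derivations, Section III the limits, and Section IV our conclusions. All numerical results follow by hand from published inputs. We perform no simulation or spectral fit.

## II. Formalism

At fixed energy $E$ we take

$$H_{\rm tot}(x)=H_0+V(x)\,|\nu_e\rangle\langle\nu_e|+\sum_{i=1}^3B_i(x)\,|\nu_i\rangle\langle\nu_i| ,\tag{2}$$

where $H_0=\mathrm{diag}(m_i^2/2E)$, $V=\sqrt2G_Fn_e$, and $x$ is the distance travelled. The $B_i$ have zero mean. They are Hermitian reservoir operators in the interaction picture, or classical random fields. This is the most general coupling that preserves the mass populations in vacuum, which is the case called pure decoherence in Ref. [1].

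For a real linear combination $X$ of the $B_i$, define the power spectrum

$$S_X(\omega)=\frac12\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle X(t)X(0)\rangle .\tag{3}$$

It is a non-negative quadratic form in $X$, so $\sqrt{S_X}$ obeys the triangle inequality. We write $S_{ij}$ when $X=B_i-B_j$. We make three assumptions.

1. The reservoir is stationary, the coupling is weak enough to be treated at second order, and the spectra are even in $\omega$. These correspond to the weak-coupling and entropy conditions of Ref. [1].
2. The statistics of the $B_i$ are the same in the Sun as on Earth, and the same for neutrinos and antineutrinos.
3. $S_{21}$ does not increase with $|\omega|$.

The third assumption admits white noise, exponential and Gaussian correlations of any range, sharp frequency cutoffs, and all their mixtures.

We begin with reactor baselines, where matter effects are negligible for our purpose. The coherence $\rho_{12}$ acquires the random phase $\int_0^L(B_2-B_1)\,dx$. Its modulus falls by $e^{-g(L)L}$, where the exponent is half the variance of this phase:

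$$g(L)=\frac{2}{\pi L}\int_0^\infty d\omega\,S_{21}(\omega)\,\frac{1-\cos\omega L}{\omega^2}.\tag{4}$$

The analyses of Refs. [1–3] take $g(L)=\gamma$, independent of $L$. We will need $g$ only at the JUNO and KamLAND baselines, $L_J=52.5$ km and $L_K=180$ km.

For propagation in the Sun, let $k=\Delta m^2_{21}/2E$ and $\beta=c_{13}^2V/k$, with $c_{13}=\cos\theta_{13}$ and $s_{13}=\sin\theta_{13}$. Tildes denote quantities in matter. The usual reduction to the 1–2 sector gives the level splitting $\omega_m=kR$ and the mixing angle:

$$R^2=1-2\beta\cos2\theta_{12}+\beta^2,\qquad C\equiv-\cos2\tilde\theta_{12}=\frac{\beta-\cos2\theta_{12}}{R},$$

$$h\equiv\sin^2\!\big(2\tilde\theta_{12}-2\theta_{12}\big)=\frac{\beta^2\sin^22\theta_{12}}{R^2}.\tag{5}$$

From here on $E=10$ MeV. Then $k=0.0187\ \mathrm{km}^{-1}$ and $\beta\le2.1$ throughout the Sun, so

$$\omega_m\le\omega_*\equiv0.037\ \mathrm{km}^{-1}.$$

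Solar data will bound the quantity

$$\gamma_\odot\equiv\inf_{0<\omega\le\omega_*}S_{21}(\omega).$$

The length $1/\omega_*=27$ km is comparable to the reactor baselines. Reactors and the Sun therefore sample the same part of the spectrum. Our first result makes this quantitative:

$$\boxed{\,g(L_J)-0.7\,g(L_K)\le0.3\,\gamma_\odot\,}\tag{6}$$

To prove it, write the non-increasing function $S_{21}$ as a superposition of steps. There is a positive measure $\mu$ on $(0,\infty]$ with $\mu((\omega,\infty])=S_{21}(\omega^+)$. Equation (4) becomes

$$g(L)=\int\varphi(\Omega L)\,d\mu(\Omega),\qquad \varphi(u)=\frac2\pi\int_0^u\frac{1-\cos v}{v^2}\,dv .\tag{7}$$

The function $\varphi$ increases from 0 to 1 and satisfies $\varphi(u)\le u/\pi$. Its value at $2\pi$ is $(2/\pi)\,\mathrm{Si}(2\pi)=0.903$.

The ratio $\varphi(u)/u$ is decreasing. On $[0,2\pi]$ this holds because the integrand decreases. For $u\ge2\pi$ it holds because $u\varphi'(u)\le2/\pi^2<\varphi(u)$.

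Consider first a step with $\Omega\le\omega_*$. Since $\omega_*L_K=6.66>2\pi$,

$$\frac{\varphi(\Omega L_J)}{\varphi(\Omega L_K)}\le\frac{\Omega L_J}{\pi\varphi(\Omega L_K)}\le\frac{\omega_*L_J}{\pi\varphi(\omega_*L_K)}\le\frac{1.943}{0.902\,\pi}<0.7 .$$

Such steps contribute negatively to the left side of Eq. (6). For a step with $\Omega>\omega_*$,

$$\varphi(\Omega L_J)-0.7\,\varphi(\Omega L_K)\le0.3\,\varphi(\Omega L_K)\le0.3 .$$

The total weight of these steps is at most $S_{21}(\omega_*)=\gamma_\odot$. This proves Eq. (6).

If the damping has the exponential form of Ref. [1], then $g(L_J)=g(L_K)=\gamma$, and

$$\gamma(10\ \mathrm{MeV})\le\gamma_\odot .\tag{8}$$

The conclusion is stable under departures from that form. For example, $g(L_J)\ge0.8\,g(L_K)$ already gives $g(L_K)\le3\gamma_\odot$.

Assumption 3 can be dropped if the memory is short. Let $K(t)$ be the correlation function of $B_2-B_1$, and define $\tau^2=\int t^2|K|\,dt\big/\big(2\int K\,dt\big)$. The long-distance damping rate is $\gamma=S_{21}(0)$. Using $1-\cos\omega t\le\omega^2t^2/2$ in Eq. (3) gives, for any spectral shape,

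$$\gamma_\odot\ge\gamma\,\big[1-(\tau/27\ \mathrm{km})^2\big].\tag{9}$$

We now relate $\gamma_\odot$ to the solar survival probability. Propagation is adiabatic, with jump probability at most $10^{-7}$ [8], and the oscillation phases average out. The populations $p_a$ of the matter eigenstates then obey the standard weak-coupling rate equations [9],

$$p_a'=\sum_{b\ne a}W_{ab}\,(p_b-p_a),\qquad W_{ab}=2S_{X_{ab}}(\omega_{ab}),\qquad X_{ab}=\sum_iB_i\,O_{ia}O_{ib}.\tag{10}$$

Here $\omega_{ab}$ is the local splitting, and $O_{ia}=\langle\nu_i|\tilde\nu_a\rangle$ can be chosen real and orthogonal. The terms dropped in the phase average are of relative order $\gamma/k$, about $10^{-4}$ at our limit.

Let $\gamma_3$ be the largest value of $S_{31}$ or $S_{32}$ at the splittings that occur. For white noise, $\gamma_3=\max(\gamma_{31},\gamma_{32})$ in the notation of Ref. [1]. Let $\epsilon^2=1-O_{33}^2$. First-order perturbation theory gives

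$$\epsilon\simeq\frac{s_{13}c_{13}V}{|\Delta m^2_{31}/2E-V|}\le10^{-4}\,\frac{n_e}{N_A\,\mathrm{cm}^{-3}}.\tag{11}$$

By orthogonality of $O$,

$$X_{12}=(B_1-B_2)\,O_{11}O_{12}+(B_3-B_2)\,O_{31}O_{32},\qquad X_{a3}=\sum_{i=1,2}(B_i-B_3)\,O_{ia}O_{i3}.$$

We have $2|O_{11}O_{12}|=\sqrt h$ to the accuracy of Eq. (5), and $2|O_{31}O_{32}|\le\epsilon^2$. The triangle and Cauchy–Schwarz inequalities then give

$$\sqrt{2W_{12}}\ge\sqrt{\gamma_\odot h}-\epsilon^2\sqrt{\gamma_3},\qquad W_{13},\,W_{23}\le2\epsilon^2\gamma_3 .\tag{12}$$

In the Sun $\epsilon^2\le1.1\times10^{-4}\sqrt h$. The subtracted term therefore changes the bound on $W_{12}$ by less than 1% for $\gamma_3\le10^3\gamma_\odot$. This covers every case used below, and we omit it. Integrating along the path,

$$\Lambda\equiv2\!\int\!W_{12}\,dx\ge\gamma_\odot\ell,\qquad \ell\equiv\!\int\!h\,dx,\qquad \zeta\equiv\!\int\!\max(W_{13},W_{23})\,dx\le2\gamma_3\!\int\!\epsilon^2dx .\tag{13}$$

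Our second result is that, for any non-negative rates in Eq. (10), the daytime survival probability satisfies

$$\boxed{\,P_{ee}-s_{13}^2\ge e^{-\zeta}\big(P_\Lambda-s_{13}^2\big)\,}\tag{14}$$

$$P_\Lambda=\tfrac12c_{13}^2\tilde c_{13}^2\big(1-C\cos2\theta_{12}\,e^{-\Lambda}\big)+s_{13}^2\tilde s_{13}^2 ,$$

with the matter angles taken at the production point.

To prove it, let the detector be at $x=D$ and define

$$u_{1,2}(x)=\tfrac12c_{13}^2\Big(1\pm\cos2\theta_{12}\,e^{-2\int_x^DW_{12}}\Big)-s_{13}^2,\qquad Q=u_1p_1+u_2p_2 .$$

Both $u_a$ are positive, because $|U_{e2}|^2>s_{13}^2$. At the detector, $Q(D)=P_{ee}-s_{13}^2$. At the source, $p_{1,2}=\tilde c_{13}^2(1\mp C)/2$, so $Q(0)=P_\Lambda-s_{13}^2$.

Since $u_1'=-u_2'=W_{12}(u_1-u_2)$, the terms containing $W_{12}$ cancel in $Q'$. What remains is

$$Q'=\sum_{a=1,2}W_{a3}\,u_a\,(p_3-p_a)\ge-\max(W_{13},W_{23})\,Q .$$

Integration gives Eq. (14).

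For $^8$B neutrinos at 10 MeV, $C>0$, so decoherence in the 1–2 sector raises $P_{ee}$. Transitions to $\nu_3$ can hide part of this increase, and Eq. (14) limits how much.

Relaxation in the 1–2 sector cannot hide it. To see this in the Lindblad case, add arbitrary density-independent 1–2 entries to the Hermitian Lindblad operators, and let $w$ be the resulting vacuum transition rate. The reactor damping rate becomes $\gamma=\gamma_d+w$, where $\gamma_d$ comes from the diagonal entries.

The path is at most $2R_\odot$ inside the Sun and about $214R_\odot$ outside. Thus $\Lambda_{\rm out}=428\,wR_\odot$. The triangle inequality, followed by Cauchy–Schwarz, gives

$$\sqrt{\gamma_d\ell}\le\sqrt{\Lambda_{\rm in}}+\sqrt{4wR_\odot}\le\sqrt{(1+1/107)\,\Lambda}.$$

Also $w\ell<10^{-3}\Lambda$, since $\ell<0.4R_\odot$. Hence $\Lambda\ge\gamma\ell$ still holds to about 1%.

We can now compare with earlier work. For white noise and $\theta_{13}=0$, Eq. (14) is saturated by the formula of Fogli *et al.* [4], to whom the solar mechanism is due. Describing dephasing and transitions by a single spectrum is standard for qubits [10], and correlated noise has been studied for solar density fluctuations [11]. To our knowledge, the inequalities (6) and (14) are new.

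The dissipator of Refs. [1, 5] has $W_{12}=0$ in the Sun. Under our assumptions this requires $\gamma_\odot=0$, apart from the tiny $\epsilon^2$ term in Eq. (12). Equation (6) then gives $g(L_J)\le0.7\,g(L_K)$. Such a reservoir cannot produce the exponential damping fitted in Ref. [1].

One may instead abandon assumption 2 and let the reservoir act on the matter potential too. The Lindblad operators then have the form $A+b\,\Pi$, where $A$ is fixed and diagonal in the mass basis, $\Pi=|\nu_e\rangle\langle\nu_e|$, and $b$ is any function of the density. They are diagonal in the matter basis only if

$$[A+b\Pi,\;H_0+V\Pi]=[VA-bH_0,\;\Pi]=0 .$$

This makes $\nu_e$ an eigenvector of the diagonal matrix $VA-bH_0$. All $U_{ei}$ are nonzero, so that matrix is a multiple of the identity. Therefore $A\propto H_0$ up to a constant, as in models of gravitational decoherence [12], and

$$\gamma=(\Delta m^2_{21}/\Delta m^2_{31})^2\,\gamma_{31}\simeq9\times10^{-4}\,\gamma_{31},\qquad\gamma_{32}\simeq\gamma_{31}.\tag{15}$$

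This case escapes the solar bound, but it is limited by data on $\gamma_{31}$.

## III. Results

Super-Kamiokande and SNO fit the daytime $^8$B survival probability with a quadratic polynomial centred at 10 MeV. The flux is fixed by the neutral-current rate, which Eq. (2) does not change. We identify the constant term of their combined fit [13] with the source-averaged probability at that energy:

$$P_{\rm obs}=0.308\pm0.015 .\tag{16}$$

SNO alone finds $0.317\pm0.016\pm0.009$ [14].

From JUNO we take $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ \mathrm{eV}^2$ [15]. Damping would make the JUNO dip shallower. Neglecting it there underestimates $\theta_{12}$ and $P_{ee}$, which is conservative for our limit. We also use $s_{13}^2=0.022$ and $|\Delta m^2_{31}|=2.5\times10^{-3}\ \mathrm{eV}^2$.

We first evaluate standard oscillations. Over the $^8$B source, the potential has mean $6.81\times10^{-12}$ eV and relative variance $0.010$ [8]. At the mean, $\beta=1.803$ and $C=0.8376$. The second-order averaging formula of Ref. [8] gives

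$$\bar C=C\Big(1-\frac32\,\frac{\beta^2\sin^22\theta_{12}}{R^4}\times0.010\Big)=0.8333 .$$

The spread of $C$ is $0.03$ in the linear approximation, and we allow $\sigma_C\le0.05$.

For normal ordering $\tilde s_{13}^2=0.0245$, and the prediction without decoherence is

$$P_0=0.4776-0.1561\simeq0.3214 ,\tag{17}$$

in agreement with Eq. (16). Inverted ordering raises $P_0$ by $0.0015$ and gives a slightly stronger limit, so we use normal ordering.

Next we bound the length $\ell$. Table I lists electron densities of the standard solar model [16], rounded down, and the values of $h$ from Eq. (5).

**Table I.** Solar profile at $E=10$ MeV. The density $n_e$ is in units of $N_A\,\mathrm{cm}^{-3}$, and $\beta=0.0202\,n_e$.

| $r/R_\odot$ | 0 | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 | 0.30 | 0.35 |
|---|---|---|---|---|---|---|---|---|
| $n_e$ | 100 | 88 | 65 | 44 | 28 | 17 | 10 | 5 |
| $h$ | 0.988 | 0.967 | 0.862 | 0.612 | 0.309 | 0.118 | 0.039 | 0.009 |

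We set $h=0$ from $0.40R_\odot$ outward. For a neutrino born at the centre, the trapezoidal and Simpson rules both give $\ell_c=0.1705R_\odot$. Reference [4] quotes about $0.2R_\odot$ for the same integral.

The $^8$B source peaks near $0.045R_\odot$ [16], and we take its root-mean-square radius to be at most $0.06R_\odot$. To include its size, write

$$\ell=\int[-h'(a)]\,d_a\,da ,$$

where $d_a$ is the length of the path inside the sphere of radius $a$. The weight $-h'$ is non-negative.

Take two production points that are mirror images along the line of sight, with impact parameter $b$. Their values of $d_a$ add up to the full chord, which is at least $2(a-b^2/a)$. Spherical symmetry gives $\langle b^2\rangle=\frac23\langle r^2\rangle$. In units of $R_\odot$, therefore,

$$\langle d_a\rangle\ge a-\min(a,\;0.0024/a).$$

Using the largest value of the subtracted term in each shell of Table I,

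$$\begin{aligned}\langle\ell\rangle/R_\odot\ge0.1705-(&0.021\times0.049+0.105\times0.048+0.250\times0.024\\&+0.303\times0.016+0.191\times0.012+0.118\times0.0096)>0.150 .\end{aligned}$$

We set

$$\ell_*=0.15R_\odot=5.29\times10^{23}\ \mathrm{GeV}^{-1},\qquad y=\gamma_\odot\ell_* .$$

For production at radius $r$ we have $|d_a-a|\le r$. The spread of $\ell$ thus obeys $\sigma_\ell\le0.06R_\odot=0.4\,\ell_*$. Taylor's theorem for $\langle e^{-\gamma_\odot\ell}\rangle$ and Cauchy–Schwarz for the covariance give

$$\langle Ce^{-\gamma_\odot\ell}\rangle\le\bar C\Big(e^{-y}+\tfrac12\gamma_\odot^2\sigma_\ell^2\Big)+\gamma_\odot\sigma_\ell\,\sigma_C\le\bar C\,F(y),$$

$$F(y)=e^{-y}+0.024\,y+0.08\,y^2 .\tag{18}$$

It remains to bound the transitions to $\nu_3$. The same pairing of points shows that the mean of $\int n_e^2\,dx$ is at most its value along a radius. Table I gives $1.0\times10^3R_\odot$, which we raise to $1.1\times10^3R_\odot$ because the entries were rounded down. Equations (11) and (13) then give $\langle\zeta\rangle\le\gamma_3\times15.3$ km.

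Inserting these bounds in Eq. (14), with $e^{-\zeta}\ge1-\zeta$ and $P_\Lambda-s_{13}^2\le0.456$, we obtain

$$\langle P_{ee}\rangle\ge0.4776-0.1561\,F(y)-\gamma_3\times7\ \mathrm{km}.\tag{19}$$

Because $P_\Lambda$ increases with $\Lambda$, excluding one value of $y$ excludes all larger values.

We use

$$\chi^2=\frac{(\langle P_{ee}\rangle-P_{\rm obs})^2}{\sigma^2},\qquad \sigma^2=0.015^2+0.005^2+0.003^2 .$$

The second error comes from $\theta_{12}$, through $\partial P_0/\partial\sin^2\theta_{12}=0.77$. The third is an allowance for $\Delta m^2_{21}$, $\theta_{13}$, the core density and the polynomial parameterization, each of which affects $P_{ee}$ by about $10^{-3}$ or less.

The minimum of $\chi^2$ is at most $0.7$, its value for standard oscillations. As in Ref. [4], we define 95% C.L. by $\Delta\chi^2=4$. The allowed region then satisfies

$$\langle P_{ee}\rangle\le P_{\rm obs}+\sqrt{4\sigma^2+(P_0-P_{\rm obs})^2}=0.3429 .\tag{20}$$

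For $\gamma_3\le3\times10^{-23}$ GeV, the last term of Eq. (19) is at most $0.0011$. Equations (19) and (20) then require $F(y)\ge0.8559$, whereas $F(0.163)=0.8556$. Hence $y<0.163$, or

$$\boxed{\,\gamma_\odot<3.1\times10^{-25}\ \mathrm{GeV}\quad(95\%\ \text{C.L.})\,}\tag{21}$$

Equations (1) and (8) turn this into $\gamma_0<3.1\times10^{-25+2n}$ GeV. Table II compares these limits with earlier ones.

**Table II.** Upper limits on $\gamma_0$ in GeV.

| $n$ | KamLAND [1], 95% | JUNO [3], 90% | Solar, two families, no memory [4], 95% | This work, 95% |
|---|---|---|---|---|
| $-2$ | not given | $3.75\times10^{-27}$ | $8.1\times10^{-29}$ | $3.1\times10^{-29}$ |
| $-1$ | $3.7\times10^{-24}$ | $1.10\times10^{-24}$ | $7.8\times10^{-27}$ | $3.1\times10^{-27}$ |
| $0$ | $6.8\times10^{-22}$ | $2.87\times10^{-22}$ | $6.7\times10^{-25}$ | $3.1\times10^{-25}$ |
| $1$ | $1.5\times10^{-19}$ | not given | $5.8\times10^{-23}$ | $3.1\times10^{-23}$ |

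The numerical gain over Ref. [4] comes from the newer data. The extension to reservoirs with memory and to three families comes from Eqs. (6) and (14). With SNO alone in place of Eq. (16), the same steps give $\langle P_{ee}\rangle\le0.3558$, $y<0.274$ and $\gamma_\odot<5.2\times10^{-25}$ GeV. This is still below all the earlier entries of Table II.

The dependence on $\gamma_3$ is mild. For $\gamma_3\le10^{-21}$ GeV, Eqs. (19) and (20) require $F(y)\ge0.635$. This gives $y<0.51$ and

$$\gamma_\odot<1.0\times10^{-24}\ \mathrm{GeV}.\tag{22}$$

No separate condition on $\gamma_3$ is needed in the benchmark of Ref. [3], which has $\gamma_{31}=\gamma$ and $\gamma_{32}=0$. There the JUNO limit ensures $\gamma_3<10^{-21}$ GeV. Equation (22) then gives $\gamma_3<10^{-24}$ GeV, so Eq. (21) applies.

Equation (21) also limits damping that is far from exponential. For $K(t)\propto e^{-|t|/\tau}$, the spectrum is proportional to $1/(1+\omega^2\tau^2)$, and Eq. (4) gives

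$$g(L)\le\gamma_\odot\,(1+\omega_*^2\tau^2)\,\min(1,\;L/2\tau).$$

Even with a memory as long as the KamLAND baseline, $g(L_K)<7.1\times10^{-24}$ GeV at 10 MeV.

Finally, we consider the matter-diagonal case of Eq. (15). The JUNO limits on $\gamma_{31}=\gamma_{32}$ are $6.73\times10^{-21}$ GeV for $n=0$ and $3.77\times10^{-23}$ GeV for $n=-1$, at 90% C.L. [3]. They imply $\gamma_0\lesssim6\times10^{-24}$ GeV and $\gamma_0\lesssim3.4\times10^{-26}$ GeV, respectively. Both are about a hundred times below the limits of Ref. [1].

## IV. Conclusion

We have shown that a density-independent reservoir with a non-increasing spectrum cannot damp reactor oscillations exponentially without also mixing the matter eigenstates in the Sun. Together with a three-family bound on the survival probability, this gives $\gamma<3.1\times10^{-25}$ GeV at 10 MeV. The limits in Table II improve those of Ref. [1] by factors of about 1200 to 4800. They improve the JUNO limits by factors of 120 to 900, and the two-family solar limits by factors of 1.9 to 2.6. For $n<0$ they are the strongest limits on this parameter that we know of.

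The result has three restrictions. First, it does not cover a matter-diagonal dissipator that is simply postulated, with a density dependence other than the one leading to Eq. (15). For such a model the reactor limits stand. Second, it weakens when $\gamma_3$ approaches $10^{-21}$ GeV, which present data allow for $n<0$ if $\gamma_3\gg\gamma$, and we derive no limit above that value. Third, we claim no improvement over atmospheric searches for $n\ge0$ [17]. These use a different channel at much higher energies and are far more sensitive when $n>0$.

For $n=0$, Eq. (21) restricts the damping exponent at KamLAND to $\gamma L_K<3\times10^{-4}$. Any damping of the slow oscillation seen at a reactor would therefore have to be strongly non-exponential in $L$, as for ultralight scalar backgrounds [18], or violate one of the conditions stated above.
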